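\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\AH}{\mathcal{AH}_1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ka}{K\"ahler }

\begin{document}
\title[On the existence of 4-manifolds of class $\AH$]{On the existence of almost Hermitian 4-manifolds of class $\AH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact almost Hermitian 4-manifold with $J$-invariant Ricci tensor, the integral of the square of the star-Ricci form is at most $4\pi^2c_1^2$, and equality amounts to the first Gray curvature condition. Addison, Dr\u{a}ghici and Lejmi determined the Einstein structures that attain this bound, and conjectured a similar rigidity in general. We prove that the bound is attained on every compact almost complex 4-manifold, in every homotopy class of almost complex structures. More generally, every such homotopy class on any 4-manifold is realized by a complete almost Hermitian structure satisfying the first Gray condition.
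\end{abstract}

\maketitle

\section{Introduction}
An almost Hermitian structure on a manifold $M$ consists of a Riemannian metric $g$ and an orthogonal almost complex structure $J$. Its fundamental form is $\omega=g(J\cdot,\cdot)$. The structure is {\it K\"ahler} when $J$ is parallel for the Levi-Civita connection $\nabla$, and the curvature then satisfies
\begin{eqnarray} \nonumber
(G_1) & & R_{XYZW} = R_{XYJZJW} \; ; \\ \nonumber
(G_4) & & {\rm Ric}_{XY} = {\rm Ric}_{JXJY} \; .
\end{eqnarray}
The labels are those of \cite{ADL}. Condition $(G_1)$ is the strongest of the identities studied by Gray \cite{Gr}, and the almost Hermitian manifolds satisfying it form the class $\AH$. It implies $(G_4)$, which Blair and Ianus \cite{BI} obtained as the Euler--Lagrange equation of the total scalar curvature among metrics with a fixed fundamental form.

Under additional hypotheses, $(G_1)$ is very restrictive. It forces the structure to be \ka if $d\omega=0$ (Goldberg \cite{Go}), or if $M$ is a compact complex surface (Vaisman \cite{Va}). On the other hand, a Ricci-flat anti-self-dual 4-manifold satisfies $(G_1)$ for every orthogonal $J$ inducing the given orientation. These are the {\it basic examples} of \cite{ADL}. The compact ones are finite quotients of tori and K3 surfaces.

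Addison, Dr\u{a}ghici and Lejmi \cite[Remark 3.4]{ADL} deduced from an identity of Sekigawa \cite{Sek} that, on a compact 4-manifold satisfying $(G_4)$, the star-Ricci form $\rho^*=R(\omega)$ obeys
\begin{equation}\label{ineq}
\int_M\rho^*\wedge\rho^*\leq 4\pi^2c_1^2(M) \; ,
\end{equation}
with equality exactly for the class $\AH$. (The constant is printed there as $1/4\pi^2$; the computation in their Section 3 gives $4\pi^2$.) Their main theorem \cite[Theorem 1.1]{ADL} says that an Einstein structure gives equality only if it is K\"ahler--Einstein or basic. They expected the Einstein hypothesis to be replaceable by $(G_4)$ with no new non-\ka cases of equality, and conjectured accordingly that every compact 4-manifold of class $\AH$ is \ka or basic \cite[Conjecture 5.1]{ADL}. This would confine equality in (\ref{ineq}) to manifolds that admit \ka metrics, up to finite covers.

We determine all the 4-manifolds, and all the homotopy classes of almost complex structures, for which equality occurs under $(G_4)$. It turns out that there is no restriction at all. Our examples are made of \ka pieces joined along hyperk\"ahler regions, in which $J$ is free to turn from one parallel complex structure to another.

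Several ingredients have precedents. Ricci-flat \ka metrics near a real-analytic special Lagrangian submanifold were constructed by Bryant \cite{Br}. Replacing a regular homotopy by many small local moves is in the spirit of the wrinkling of Eliashberg and Mishachev \cite{EM1}. The use of a classifying space follows Haefliger's approach, as applied to complex structures by Landweber \cite{La}. Baykur \cite{Ba} decomposed every closed oriented 4-manifold into two \ka pieces, but these induce opposite orientations and meet along a fold, so they do not define an almost Hermitian structure.

Section 2 collects the preliminary material. In Section 3 we show that a \ka structure can be modified, within the class $\AH$, so that a given torus in a coordinate chart has a flat neighbourhood. This allows branched coverings along tori, which we use in Section 4 to prove an extension theorem. Section 5 supplies the topological input and proves Theorem \ref{main}. Section 6 treats non-compact manifolds and shows that two natural strengthenings are false.

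\begin{theorem}\label{main}
Let $(M^4,J_0)$ be a compact connected almost complex 4-manifold. Then $M$ carries a smooth almost Hermitian structure of class $\AH$ whose almost complex structure is homotopic to $J_0$. Consequently,
$$\max\int_M\rho^*\wedge\rho^*=4\pi^2c_1^2(M) \; ,$$
the maximum being taken over all almost Hermitian structures $(g,J)$ with $J$-invariant Ricci tensor and $J$ homotopic to $J_0$. Given a non-empty open set $O\subset M$ and $\varepsilon>0$, there is a maximizer which is

(i) \ka outside a ball contained in $O$;

(ii) flat outside a set of volume at most $\varepsilon\,{\rm Vol}(M,g)$;

(iii) neither \ka nor Einstein.
\end{theorem}

\noindent
Thus (\ref{ineq}) is sharp on every manifold and in every homotopy class, and the conjecture of \cite{ADL} fails on each of them. By (ii), the rigidity in \cite[Theorem 1.1]{ADL} is lost as soon as the Einstein equation is allowed to fail on an arbitrarily small proportion of the volume. The existence statement does not need compactness.

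\begin{theorem}\label{complete}
Let $(M^4,J_0)$ be any connected almost complex 4-manifold. Then $M$ carries a complete almost Hermitian structure of class $\AH$ whose almost complex structure is homotopic to $J_0$.
\end{theorem}

\section{Preliminaries}
Manifolds have no boundary unless we say otherwise, and almost complex manifolds carry the orientation of $J$. We write $d^cf=-df\circ J$, so that $d^c\,{\rm Re}\,h=d\,{\rm Im}\,h$ for holomorphic $h$.

\subsection{The condition $(G_1)$ and the inequality}
For completeness we recall why (\ref{ineq}) holds. Let $\{\omega,\phi,J\phi\}$ be a local orthogonal frame of $\Lambda^+M$, with each form of square norm $2$. In terms of the curvature operator $R$, condition $(G_1)$ says that $R(\phi)=R(J\phi)=0$, while $(G_4)$ says that $R(\phi)$ and $R(J\phi)$ are self-dual. For compact $M$, the Chern--Weil formula for $c_1^2=2\chi+3\sigma$ reads
\begin{align*}
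4\pi^2c_1^2(M)&=\int_M\Big(\frac{s^2}{24}+2|W^+|^2-\frac12|{\rm Ric}_0|^2\Big)dV_g\\
&=\int_M\big(\rho^*\wedge\rho^*+R(\phi)\wedge R(\phi)+R(J\phi)\wedge R(J\phi)\big) \; .
\end{align*}
Under $(G_4)$ the last two terms are $|R(\phi)|^2dV_g$ and $|R(J\phi)|^2dV_g$. This gives (\ref{ineq}) and its equality case.

\subsection{Piecewise \ka structures}
We call an almost Hermitian structure $(g,J)$ on a 4-manifold {\it piecewise K\"ahler} if every point has a neighbourhood on which either $\nabla J=0$ or $\Lambda^+M$ has a parallel frame. In the second case $g$ is hyperk\"ahler and $R$ vanishes on $\Lambda^+M$. Hence {\it piecewise \ka structures are of class $\AH$}.

On a hyperk\"ahler region, $J$ may be replaced by any orthogonal almost complex structure with the same orientation. In particular, the parallel ones form a 2-sphere, so any two of them, $I_0$ and $I_1$, are joined by a smooth path $I_\lambda$. Taking for $\lambda$ a cut-off function, we can pass from $I_0$ to $I_1$ across any hypersurface that has a hyperk\"ahler collar. We call this {\it switching} from $I_0$ to $I_1$.

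\subsection{Results on immersions}
A {\it formal immersion} between 4-manifolds $N$ and $X$ is a bundle map $F:TN\to TX$ which is an isomorphism on each fibre. It is {\it holonomic} on an open set if it is there the differential of the underlying map. An almost complex structure $J_X$ on $X$ pulls back to one on $N$, denoted $F^*J_X$. We use four known results.

\vspace{0.2cm}
(A) (Smale--Hirsch theory; see \cite{Hi}, \cite[Chapters 7, 8]{EM2}.) Let $K_0\subset K$ be subcomplexes of dimension at most $3$ of a smooth triangulation of $N$. A formal immersion which is holonomic near $K_0$ is homotopic to one which is holonomic near $K$. The homotopy can be taken fixed near $K_0$ and outside a given neighbourhood of $K$. Also, two immersions $S^3\to X$ are regularly homotopic if their differentials are homotopic through fibrewise injective bundle maps.

\vspace{0.2cm}
(B) (Gromov; see \cite[Chapter 19]{EM2}, \cite{DJ}.) If $X$ is a complex surface, every map $S^2\to X$ on which $c_1(X)$ vanishes is homotopic to a totally real immersion.

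\vspace{0.2cm}
(C) (Eliashberg--Harlamov, Forstneri\v{c}; see \cite[Theorem 1.1]{F1}, \cite[Theorem 2.1]{F2}.) Every torus embedded in an open set $U\subset\C^2$ is isotopic in $U$ to a totally real torus. Indeed, the only obstructions are the indices $I_\pm$, which equal $1-{\rm genus}$ for closed oriented surfaces in $\C^2$.

\vspace{0.2cm}
(D) (See \cite[Chapter 5]{CE}.) A totally real immersion of a closed real-analytic surface $L$ into a complex surface can be $C^1$-approximated by real-analytic ones. A real-analytic one extends to a local biholomorphism on a neighbourhood of $L$ in any complexification of $L$. The extension is injective near $L$ if the immersion is an embedding.

\section{Flat neighbourhoods of tori}
We start with a standard logarithmic cut-off.

\begin{lemma}\label{cutoff}
Let $L$ be a compact submanifold of a \ka surface with \ka form $\omega$. Let $u$ be a smooth function near $L$ such that $u=0$, $du=0$ and $\omega+dd^cu>0$ at the points of $L$. Then there is a \ka form equal to $\omega+dd^cu$ near $L$ and to $\omega$ outside an arbitrarily small neighbourhood of $L$.
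\end{lemma}

\begin{proof}
Let $r$ be the distance to $L$. Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi=\beta(\log r/\log\epsilon)$. Then $\chi=1$ for $r\leq\epsilon^2$, $\chi=0$ for $r\geq\epsilon$, and $r|d\chi|+r^2|\nabla^2\chi|=O(1/|\log\epsilon|)$. Since $u=O(r^2)$ and $du=O(r)$,
$$\omega+dd^c(\chi u)=(1-\chi)\,\omega+\chi\,(\omega+dd^cu)+O(1/|\log\epsilon|) \; ,$$
which is positive for small $\epsilon$.
\end{proof}

By a {\it flat tube} we mean the \ka product $E\times D$ of a flat elliptic curve and a Euclidean disc centred at $0$.

\begin{prop}\label{flat}
Let $U\subset\C^2$ be an open set with a \ka form $dd^c\varphi$, and let $T\subset U$ be an embedded torus. Then there is a piecewise \ka structure on $U$, equal to the given one outside a compact set, in which a neighbourhood of $T$ is a flat tube $E\times D$ with $T=E\times\{0\}$.
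\end{prop}

\begin{proof}
By (C) and (D), a compactly supported isotopy of $U$ carries $T$ to a real-analytic totally real torus $L$. It is enough to prove the statement for $L$ and then pull the structure back. We make a sequence of modifications, each in a thinner tubular neighbourhood of $L$ than the one before.

\vspace{0.2cm}
\noindent{\it Step 1: a hyperk\"ahler metric near $L$.}
Replace $\varphi$ by $\varphi+\chi(q-\varphi)$, where $\chi$ is a cut-off function equal to $1$ near $L$, and $q$ is a real polynomial $C^2$-close to $\varphi$ on the support of $\chi$. We may thus assume that $\varphi$ is real-analytic near $L$. By (D), a neighbourhood of $L$ is biholomorphic to a neighbourhood of $\R^2/\Z^2$ in $\C^2/\Z^2$. Write $z_j=x_j+iy_j$ for the coordinates, and consider the Cauchy problem
\begin{equation}\label{MA}
\psi_{1\bar1}\psi_{2\bar2}-|\psi_{1\bar2}|^2=1 \; ,\qquad \psi=\varphi \; ,\ \ \partial_{y_2}\psi=\partial_{y_2}\varphi\ \ \mbox{ on }\{y_2=0\} \; .
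\end{equation}
The derivative $\partial_{y_2}^2\psi$ occurs only in $\psi_{2\bar2}$, and its coefficient on $\{y_2=0\}$ is $\frac14\psi_{1\bar1}=\frac14\varphi_{1\bar1}>0$. By the Cauchy--Kovalevskaya theorem, (\ref{MA}) has a unique real-analytic solution near each point of $L$. By uniqueness, these define a solution near all of $L$. Along $L$ the matrix $(\psi_{j\bar k})$ has a positive diagonal entry and determinant $1$, so $dd^c\psi>0$. Lemma \ref{cutoff}, with $u=\psi-\varphi$, lets us take $dd^c\psi$ as the \ka form near $L$.

For the new metric, the holomorphic form $\Omega=dz_1\wedge dz_2$ has constant length near $L$, so it is parallel. Hence the metric is hyperk\"ahler there. A constant multiple of ${\rm Im}\,\Omega$ is the \ka form $\omega_K$ of a parallel complex structure $K$. Since $\Omega|_L=dx_1\wedge dx_2$ is real, $L$ is Lagrangian for $\omega_K$. We switch to $K$ across the boundary of a thin tubular neighbourhood of $L$.

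\vspace{0.2cm}
\noindent{\it Step 2: a potential vanishing along $L$.}
From now on $d^c$ and holomorphy refer to $K$. The metric is real-analytic near $L$ and holomorphic functions are harmonic, so $K$ defines the same real-analytic structure as before. We claim that $\omega_K=dd^c\psi_1$ near $L$, with $\psi_1=0$ and $d\psi_1=0$ along $L$.

Near a point of $L$, take a real-analytic potential $\psi_0$ of $\omega_K$. As $L$ is Lagrangian, the restriction of $d^c\psi_0$ to $L$ is closed, so locally it equals $dv$. As $L$ is totally real and real-analytic, $\psi_0|_L+iv$ extends to a holomorphic function $h$. Then $\psi_1=\psi_0-{\rm Re}\,h$ vanishes on $L$, and $d^c\psi_1$ vanishes on $TL$. Therefore $d\psi_1$ vanishes on $TL\oplus K(TL)$.

Two such local potentials differ by the real part of a holomorphic function whose differential vanishes along $L$. That function is constant on $L$, hence constant, so the two potentials coincide. The claim follows.

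\vspace{0.2cm}
\noindent{\it Step 3: a flat metric near $L$.}
By (D) there are holomorphic coordinates $\xi+i\eta\in\C^2/\Z^2$ near $L$ with $L=\{\eta=0\}$. Lemma \ref{cutoff}, with $u=\frac12|\eta|^2-\psi_1$, changes the metric near $L$ to $|d\xi|^2+|d\eta|^2$. Finally, we switch from $K$ to the parallel complex structure with the same orientation that sends $\partial_{\xi_1}$ to $\partial_{\xi_2}$. It preserves the $\xi$-plane and the $\eta$-plane, so we obtain a flat tube.
\end{proof}

\begin{cor}\label{branch}
Let $U$ and $T$ be as in Proposition \ref{flat}, and let $\pi:\widetilde U\to U$ be a double cover branched along $T$. Then $\widetilde U$ has a piecewise \ka structure which is the pull-back of the given \ka structure outside a compact set.
\end{cor}

\begin{proof}
Pull back the structure of Proposition \ref{flat} to $\widetilde U\setminus\pi^{-1}(T)$. By uniqueness of tubular neighbourhoods, we may assume that over $E\times D$ the cover has the form
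$$(\C\times\widetilde D)/\Lambda\to E\times D \; ,\qquad(\zeta,\tau)\mapsto(\zeta,\tau^2) \; ,$$
where $E=\C/\Lambda$ and $\Lambda$ acts on the disc $\widetilde D$ by signs. The pulled-back metric is $|d\zeta|^2+4|\tau|^2|d\tau|^2$. Add $b(|\tau|^2)|d\tau|^2$, where $b\geq0$ is smooth, has small support, and satisfies $b(0)>0$. The result is a smooth $\Lambda$-invariant \ka metric.
\end{proof}

\section{An extension theorem for piecewise \ka structures}
Moving a hypersurface of a \ka surface in the direction of its coorientation sweeps out a \ka cobordism. We show that a small motion in the opposite direction can also be realized, by a piecewise \ka cobordism. The room needed for this is borrowed from copies of $S^1\times S^3$.

\begin{lemma}\label{pocket}
Let $Y$ be a real hypersurface in a \ka surface, and let $p\in Y$. There are an embedded circle $\gamma\subset Y$ through $p$ and a neighbourhood $V$ of $\gamma$ with the following properties.

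(a) $V$ lies in a holomorphic chart on which the \ka form has a potential.

(b) There are a piecewise \ka manifold $P$ diffeomorphic to $S^1\times S^3$ and an embedding $\iota:V\to P$, preserving $g$ and $J$, such that $\iota(\gamma)$ generates $\pi_1(P)$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates $(z,w)$ centred at $p$, defined for $|z|,|w|<2$, with $\partial_z$ in the complex tangent line of $Y$ at $p$. We may assume that the \ka form is $dd^c\varphi$ on this chart. The function $z|_Y$ is a submersion at $p$, so it has a local section through $p$. For small $r>0$, let $\gamma$ be the image of the circle $|z-r|=r$ under this section. Put
$$\psi=\big(\log|z/r-1|\big)^2+|w|^2\qquad\mbox{on }(\C\setminus\{r\})\times\C\cong S^1\times\R\times\C \; .$$
This function is proper, and $dd^c\psi$ is a flat product metric. For small $r$, the set $\{\psi\leq3\}$ lies in the chart and $V=\{\psi<1\}$ contains $\gamma$. For a large constant $C$, the regularized maximum of $\varphi$ and $C(\psi-2)$ equals $\varphi$ on $V$ and equals $C(\psi-2)$ near $\{\psi=3\}$. We obtain a \ka metric on $S^1\times\R\times\C$ which is the given one on $V$, and is the flat metric $C\,dd^c\psi$ outside a compact set. Let $Q=S^1\times[-a,a]\times\{|w|\leq a\}$ contain this compact set in its interior, with $a$ measured in the flat metric.

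Take a closed 2-disc $\mathbb D$ with a metric that contains a Euclidean disc of radius greater than $a$ and is, near $\partial\mathbb D$, a flat cylinder of circumference $\ell>2a$. If $S^1_\ell$ is the circle of length $\ell$, then
$$S^3=(S^1_\ell\times\mathbb D)\cup(\mathbb D\times S^1_\ell)$$
has a smooth metric. (This is the usual graph manifold construction; compare \cite{FZ}.) Each half of $P=S^1\times S^3$ is the product of a flat torus with $\mathbb D$, so it is \ka for either orientation. The halves meet along a flat $T^3\times(-\epsilon,\epsilon)$, where we switch between their complex structures. The first half contains a flat copy of $Q$, with the correct complex structure for a suitable choice of orientation. Replace the metric on this copy by the one constructed above. Since $\gamma$ winds once around $z=r$, it generates $\pi_1(P)$.
\end{proof}

Let $Y$ be a closed 3-manifold, and suppose that $Z=Y\times(-1,1)$ carries a \ka structure. For a smooth function $u:Y\to(-1,1)$, let $\Gamma_u\subset Z$ be its graph, parametrized by $Y$. We write $u\prec v$ if $Y\times[0,1]$ has a piecewise \ka structure in which a collar of $Y\times\{0\}$ is isomorphic to an upper collar of $\Gamma_u$, and a collar of $Y\times\{1\}$ is isomorphic to a lower collar of $\Gamma_v$. The isomorphisms must respect the parametrizations by $Y$. Such cobordisms glue smoothly, so $\prec$ is transitive. Clearly $u<v$ implies $u\prec v$.

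\begin{prop}\label{back}
There is $\epsilon>0$ such that $u\prec v$ whenever $|u|<\epsilon$ and $|v|<\epsilon$.
\end{prop}

\begin{proof}
For each $p\in Y=Y\times\{0\}$, take $\gamma,V,P,\iota$ from Lemma \ref{pocket}, and a closed tubular neighbourhood $A=S^1\times\{x\in\R^2:|x|\leq1\}$ of $\gamma$ in $Y\cap V$. Let $\chi:Y\to[0,1]$ be a smooth function supported in $\{|x|<1/2\}\subset A$ and equal to $1$ near $\gamma$. By compactness, finitely many of these functions satisfy $\chi_1+\dots+\chi_m\geq1$. Choose $h<1/2$ with $A_j\times[-2h,2h]\subset V_j$ for all $j$. We claim that
\begin{equation}\label{move}
u\prec u+\delta-c\chi_j\qquad\mbox{ if }\ |u|<h\ \mbox{ and }\ 0<\delta,c<h \; .
\end{equation}

Assume (\ref{move}), and put $\epsilon=h/(3m+3)$. Starting from $|u|<\epsilon$, apply (\ref{move}) for $j=1,\dots,m$ with $\delta=\epsilon/m$ and $c=3\epsilon$. All the functions that occur are bounded by $(3m+2)\epsilon<h$. Hence
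$$u\prec u+\epsilon-3\epsilon\sum_j\chi_j<-\epsilon<v \; ,$$
which proves the proposition.

To prove (\ref{move}), drop the index $j$ and replace the last coordinate $t$ of $Z$ by $t-u(y)$. We may then assume that $u=0$ and $A\times[-h,h]\subset V$. In the $(x,t)$-space consider the disc
$$\Delta=\{|x|\leq3/4 \; ,\ t=\delta/2\} \; .$$
Cut $Z$ along $S^1\times\Delta$, and cut $P$ along $\iota(S^1\times\Delta)$. Glue the upper side of each slit to the lower side of the other, and call the result $\widetilde Z$. Near the torus $T=S^1\times\partial\Delta$ this is a double cover branched along $T$. Since $\iota$ preserves $g$ and $J$, the rest of $\widetilde Z$ inherits a piecewise \ka structure. Let $U\subset V$ be a tubular neighbourhood of $T$ contained in $\{|x|>1/2,\ 0<t<\delta\}$. By Lemma \ref{pocket}(a) and Corollary \ref{branch}, a modification over $U$ gives a smooth piecewise \ka structure on all of $\widetilde Z$.

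We next identify $\widetilde Z$. Let $B$ be a smooth 3-ball in $\{|x|<1,\ 0<t<\delta\}$ containing $\Delta$ in its interior. Homotopic circles in a 4-manifold are isotopic, and a loop in $O(3)$ acts on $S^3$ by suspension. So, by uniqueness of tubular neighbourhoods, we can identify $P$ with $S^1\times S^3$ in such a way that $\iota|_{S^1\times B}$ is the product of the identity with an embedding $B\subset S^3$. The double cover of $B$ branched along the unknot $\partial\Delta$ is $S^2\times[0,1]$. Thus our operation replaces $S^1\times B$ by
$$S^1\times\big((S^2\times[0,1])\cup(S^3\setminus{\rm int}\,B)\big)\cong S^1\times B \; .$$
It follows that $\widetilde Z$ is diffeomorphic to $Z$ by a map which is the identity outside $S^1\times B$. In particular, the copies of $\Gamma_0$ and $\Gamma_\delta$ in the sheet $Z$ cobound a product $Y\times[0,1]$ in $\widetilde Z$.

Now push $\Gamma_\delta$ down through the slit. For $0\leq\lambda\leq c$, the graph of $\delta-\lambda\chi$ avoids $\overline U$, if $U$ is thin enough, and lies in the open set
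$$W=\{t>\delta/2\}\cup\{y\in A \; ,\ |x|<3/4 \; ,\ |t|<h\}\subset Z \; .$$
Define $e:W\to\widetilde Z$ to be the inclusion into the sheet $Z$ for $t\geq\delta/2$, and to be $\iota$, with values in the sheet $P$, for $t\leq\delta/2$. The gluing rule makes $e$ a smooth embedding, and $e$ preserves $g$ and $J$ outside $U$. Its image is disjoint from $\Gamma_0$, because it meets the sheet $Z$ only where $t\geq\delta/2$. So $e(\Gamma_{\delta-\lambda\chi})$ is an isotopy of $\Gamma_\delta$ in $\widetilde Z\setminus\Gamma_0$. By the isotopy extension theorem, $\Gamma_0$ and $e(\Gamma_{\delta-c\chi})$ also cobound a product $Y\times[0,1]$. This product lies on the upper side of the first and on the lower side of the second, which proves (\ref{move}).
\end{proof}

Let $X$ be a \ka surface and $B$ an oriented closed 4-ball. Call an immersion $f:\partial B\to X$ {\it fillable} if $B$ has a piecewise \ka structure which, near $\partial B$, is pulled back from $X$ by an orientation-preserving immersion extending $f$.

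\begin{cor}\label{fill}
An immersion regularly homotopic to a fillable one is fillable.
\end{cor}

\begin{proof}
Let $f_\lambda$, $\lambda\in[0,1]$, be a regular homotopy, and fix $\lambda_0$. Extend $f_{\lambda_0}$ to an orientation-preserving immersion $\hat f$ of $Z=\partial B\times(-1,1)$, where the last coordinate increases outwards. Pull back the \ka structure to $Z$, and take $\epsilon$ from Proposition \ref{back}. For $\lambda$ close to $\lambda_0$, the map $f_\lambda$ lifts through $\hat f$ to an embedding $C^1$-close to $\partial B\times\{0\}$. Up to a diffeomorphism of $\partial B$ isotopic to the identity, this embedding is a graph $\Gamma_{u_\lambda}$ with $|u_\lambda|<\epsilon$.

A filling of $f_\lambda$ is isomorphic near its boundary to a lower collar of $\Gamma_{u_\lambda}$. Attaching the cobordism given by $u_\lambda\prec u_\mu$, we get a filling of $f_\mu$ for any $\mu$ close to $\lambda_0$. So fillability is locally constant in $\lambda$.
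\end{proof}

We can now prove the extension theorem.

\begin{prop}\label{ext}
Let $N$ be a 4-manifold, possibly with boundary, and let $(X,g_X,J_X)$ be a \ka surface. Let $F:TN\to TX$ be a formal immersion which equals $df$ near $\partial N$. Then $N$ has a piecewise \ka structure $(g,J)$ such that:

(a) $(g,J)=f^*(g_X,J_X)$ near $\partial N$;

(b) $J$ is homotopic to $F^*J_X$ relative to a neighbourhood of $\partial N$;

(c) $(g,J)$ is \ka outside a locally finite union of disjoint closed balls in the interior of $N$, each of which contains a flat tube.
\end{prop}

\begin{proof}
Triangulate $N$. By (A), after a homotopy fixed near $\partial N$, we may assume that $F=df$ near the 3-skeleton. Choose in the interior of each 4-simplex a smooth closed ball, so large that $F=df$ on a neighbourhood of the complement of the open balls. On this complement we use the \ka structure $f^*(g_X,J_X)$.

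Let $B$ be one of the balls, oriented by $F^*J_X$. The space of orientation-preserving formal immersions of $B$ into a component of $X$ retracts onto the oriented frame bundle of that component, so it is connected. Hence $F|_B$ is homotopic to the differential of an orientation-preserving embedding $e:B\to X$. By (A), $f|_{\partial B}$ is regularly homotopic to $e|_{\partial B}$, which is fillable. By Corollary \ref{fill}, our structure extends to a piecewise \ka structure $(g,J)$ on $B$. Applying Proposition \ref{flat} in a small chart inside the \ka collar of $\partial B$, we may assume that the interior of $B$ contains two disjoint flat tubes.

It remains to correct the homotopy class of $J$ on $B$. Let $B'$ be a small closed ball in one of the tubes. The structures $J$ and $F^*J_X$ agree near $\partial B$, and $B\setminus{\rm int}\,B'$ is a collar of $\partial B$. So $F^*J_X$ is homotopic, relative to a neighbourhood of $\partial B$, to a structure $J'$ equal to $J$ on a neighbourhood of $B\setminus{\rm int}\,B'$. By polar decomposition, the complex structures on a Euclidean space deformation retract canonically onto the orthogonal ones, so we may take $J'$ to be $g$-orthogonal. As $g$ is flat near $B'$, the pair $(g,J')$ is piecewise K\"ahler. The other tube is unchanged.
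\end{proof}

\section{Existence on compact 4-manifolds}
An almost complex 4-manifold need not have a formal immersion into a single \ka surface. We therefore use several surfaces at once.

A {\it chain} consists of \ka surfaces $X_0,\dots,X_k$ and $U_1,\dots,U_k$, not necessarily compact, with holomorphic isometric immersions
$$X_{i-1}\stackrel{\alpha_i}{\longleftarrow}U_i\stackrel{\beta_i}{\longrightarrow}X_i \; .$$
Let $\cX$ be the space obtained from the disjoint union of the $X_i$ by attaching the cylinders $U_i\times[i-1,i]$ along $\alpha_i$ and $\beta_i$. The tangent bundles glue to a complex vector bundle $\cT\to\cX$ of rank $2$. Denote by $S$ the blow-up of $\CP^2$ at one point.

\begin{lemma}\label{chain}
There is a chain such that $\cX$ is simply connected, $c_1(\cT):H_2(\cX;\Z)\to\Z$ is an isomorphism, and both $\CP^2$ and $S$ occur among the $X_i$.
\end{lemma}

\begin{proof}
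We first ignore the metrics. The group $H_2(S;\Z)$ has as a basis the class $H$ of a line and the class $\mathcal E$ of the exceptional curve, with $c_1(H)=3$ and $c_1(\mathcal E)=1$. Let $A_1$ be a tubular neighbourhood of a line in $\CP^2$ that avoids the blown-up point. It embeds in both $\CP^2$ and $S$. By (B), the sphere $S^2$ has a totally real immersion into $S$ in the class $H-3\mathcal E$, and also one into $\C^2$. By (D), we may assume that both extend to local biholomorphisms on a tubular neighbourhood $A_2$ of $S^2$ in the quadric $z_1^2+z_2^2+z_3^2=1$. This gives local biholomorphisms
\begin{equation}\label{cxchain}
\CP^2\longleftarrow A_1\longrightarrow S\longleftarrow A_2\longrightarrow\C^2 \; .
\end{equation}
Up to homotopy, the associated space is $S$ with a 4-cell attached, and with a 3-cell attached along $H-3\mathcal E$. It is simply connected and its second homology is freely generated by $\mathcal E$, so it has the required properties.

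Each of $\CP^2$, $S$ and $\C^2$ has a \ka form which is the curvature form of a Hermitian metric on its anticanonical bundle. Fix such forms. On $A=A_1$ or $A_2$, the two pulled-back forms are then $\omega$ and $\omega+dd^c\varphi$ for a globally defined function $\varphi$. After shrinking $A$, these data extend to a closed disc bundle $\overline A$ over $S^2$.

Every point of $\overline A$ is avoided by some section of the open disc bundle $A$. So there is a partition of unity $\sigma_1,\dots,\sigma_m$ on $\overline A$ such that the support of $\sigma_l$ is disjoint from a tubular neighbourhood $A^l\subset A$ of a section. For $0\leq q<n$ and $0\leq l\leq m$, put
$$\omega_{q,l}=\omega+\frac1n\,dd^c\big((q+\sigma_1+\dots+\sigma_l)\varphi\big) \; .$$
These forms are within $O(1/n)$ of the segment from $\omega$ to $\omega+dd^c\varphi$, so they are \ka for large $n$. We have $\omega_{0,0}=\omega$, $\omega_{q,m}=\omega_{q+1,0}$ and $\omega_{n-1,m}=\omega+dd^c\varphi$. Also $\omega_{q,l-1}=\omega_{q,l}$ on $A^l$.

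In (\ref{cxchain}), replace $A$ by the successive \ka surfaces $(A,\omega_{q,l})$, linked to each other by the sets $A^l$. Link the first and the last to the two original targets by $A$ itself. All maps are now isometric. The inclusions $A^l\subset A$ are homotopy equivalences, so the space and its bundle have not changed up to homotopy.
\end{proof}

\begin{prop}\label{lift}
For the chain of Lemma \ref{chain} and any connected almost complex 4-manifold $(M,J_0)$, there is a bundle map $TM\to\cT$ which is a complex linear isomorphism on each fibre.
\end{prop}

\begin{proof}
Using a mapping cylinder, regard the classifying map of $\cT$ as an inclusion $\cX\subset BU(2)$. We must deform the classifying map $\kappa:M\to BU(2)$ of $(TM,J_0)$ into $\cX$. The inclusion is an isomorphism on $\pi_1$ and $\pi_2$, and $\pi_3(BU(2))=0$. So the pair $(BU(2),\cX)$ is 3-connected. A non-compact $M$ is homotopy equivalent to a complex of dimension at most $3$, so there is no obstruction in that case.

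Let $M$ be compact, and give it a cell structure with one 4-cell. Deform $\kappa$ so that it maps the 3-skeleton into $\cX$. The 4-cell defines an element of $\pi_4(BU(2),\cX)$. By the relative Hurewicz theorem this group is $H_4(BU(2),\cX)$, and the element is the image of $\kappa_*[M]$. It therefore suffices to show that $\kappa_*[M]$ comes from $H_4(\cX)$.

The Chern numbers $(c_1^2,c_2)$ identify $H_4(BU(2))$ with $\Z^2$. The fundamental classes of $\CP^2$ and $S$ give $(9,3)$ and $(8,4)$, which generate the subgroup $\{(a,b):a+b\equiv0\pmod{12}\}$. The Chern numbers of $M$ lie in this subgroup. Indeed, $c_1$ is characteristic, so $2\chi+3\sigma=c_1^2\equiv\sigma\pmod 8$. Hence $4$ divides $\chi+\sigma$, and $12$ divides $c_1^2+c_2=3(\chi+\sigma)$.
\end{proof}

\begin{prop}\label{exist}
Every connected almost complex 4-manifold $(M,J_0)$ has a piecewise \ka structure $(g,J)$ with $J$ homotopic to $J_0$. It can be chosen to be \ka outside a locally finite union of disjoint closed balls, each containing a flat tube.
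\end{prop}

\begin{proof}
Take the bundle map of Proposition \ref{lift}, covering a map $M\to\cX$. Let $\tau:M\to[0,k]$ be the composition with the natural projection $\cX\to[0,k]$. After a small homotopy, $\tau$ is smooth near each level $i-\frac12$, and these are regular values. The hypersurfaces $\Sigma_i=\tau^{-1}(i-\frac12)$ cut $M$ into the pieces $M_i=\tau^{-1}[i-\frac12,i+\frac12]$.

Collapse the half-cylinders adjacent to $X_i$ onto $X_i$. This gives formal immersions $F_i:TM_i\to TX_i$ with $F_i^*J_{X_i}=J_0$, which we may take to be smooth. Near $\Sigma_i$ they have the form
$$F_{i-1}=d\alpha_i\circ G_i \; ,\qquad F_i=d\beta_i\circ G_i \; ,$$
where $G_i$ is a formal immersion of a neighbourhood of $\Sigma_i$ into $U_i$. By (A), a homotopy supported in this neighbourhood makes $G_i$ holonomic near $\Sigma_i$. Change $F_{i-1}$ and $F_i$ by the same formulas. The structures $F_i^*J_{X_i}$ fit together throughout, so this changes $J_0$ by a homotopy.

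Now apply Proposition \ref{ext} to each $F_i$. Near $\Sigma_i$, the structures on both sides are pulled back from $U_i$ by the same immersion, so they glue smoothly.
\end{proof}

\vspace{0.2cm}
\noindent
{\it Proof of Theorem \ref{main}:} The structure of Proposition \ref{exist} is of class $\AH$, and the formula for the maximum follows from Section 2.1.

The finitely many balls lie in a single ball, and an isotopy of $M$ moves this ball into $O$. This gives (i). Inside the ball there is a flat tube $E\times D$. Any change of the metric of $D$ on a compact subset keeps this product K\"ahler, and changes $J$ only by a homotopy. Choose a metric on $D$ consisting of a fixed annulus, a flat cylinder of length $\ell$, and a fixed cap. The volume outside the flat cylindrical part does not depend on $\ell$, so (ii) holds for large $\ell$. The Ricci tensor vanishes on the cylindrical part but not everywhere on the cap, so $g$ is not Einstein. Finally, a small perturbation of $J$, supported in a flat ball, makes $\nabla J$ non-zero. This gives (iii). $\Box$

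\vspace{0.2cm}
\noindent
We combine the theorem with the criterion of Wu and Hirzebruch--Hopf for the existence of an almost complex structure \cite{HH}, and with the fact that all finitely presented groups are fundamental groups of compact almost complex 4-manifolds \cite{Ko}.

\begin{cor}\label{top}
For a compact connected oriented 4-manifold $M$, the following are equivalent:

(i) $M$ has a structure of class $\AH$ inducing its orientation;

(ii) $M$ has an almost Hermitian structure with $J$-invariant Ricci tensor inducing its orientation;

(iii) there is $c\in H^2(M;\Z)$ with $c\equiv w_2\pmod 2$ and $c^2=2\chi+3\sigma$.

\noindent In particular, every finitely presented group is the fundamental group of a compact non-\ka 4-manifold of class $\AH$.
\end{cor}

\noindent
For example, $\CP^2\#\CP^2\#\CP^2$ satisfies (iii) with $c=(3,3,1)$. It therefore attains equality in (\ref{ineq}), although it has no symplectic structure \cite{Ta}.

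\section{Complete structures and the limits of the construction}

\noindent
{\it Proof of Theorem \ref{complete}:} We may assume that $M$ is non-compact. Take the structure of Proposition \ref{exist}. Exhaust $M$ by compact domains whose smooth boundaries $Y_1,Y_2,\dots$ are disjoint from each other and from the balls. This is possible because a diffeomorphism of $M$ shrinks the balls into arbitrarily small neighbourhoods of a discrete set. Choose disjoint \ka collars $Z_n=Y_n\times(-1,1)$, forming a locally finite family.

Fix a smooth function $\vartheta:[0,1]\to(-1,1)$ with $\vartheta(t)=t$ near $0$ and $\vartheta(t)=t-1$ near $1$. Let $F$ be the formal immersion of $Y_n\times[0,1]$ into $Z_n$ which covers $(y,t)\mapsto(y,\vartheta(t))$ and is the identity on $TY_n\oplus\R$. Proposition \ref{ext} gives a compact piecewise \ka cobordism $C_n$. Its two ends glue smoothly to each other, and to the two sides of $Y_n$ in $M$. Cut $M$ along $Y_n$ and insert $\nu$ copies of $C_n$, with $\nu$ so large that any path crossing all of them has length at least $1$. After doing this for every $n$, every divergent path has infinite length, so the metric is complete.

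The enlarged collar is $Y_n\times(-1,1+\nu)$. By Proposition \ref{ext}(b), its almost complex structure is homotopic, relative to the ends, to the one induced by a formal immersion into $Z_n$ which covers a map $(y,t)\mapsto(y,\Theta(t))$ and is the identity on $TY_n\oplus\R$. Let $\Theta_1:(-1,1+\nu)\to(-1,1)$ be a diffeomorphism equal to $\Theta$ near the ends. Linear interpolation between the pairs $(\Theta,1)$ and $(\Theta_1,\Theta_1')$ joins this formal immersion to the differential of ${\rm id}\times\Theta_1$. These diffeomorphisms therefore identify the new manifold with $M$, and the new almost complex structure with one homotopic to $J_0$. $\Box$

\vspace{0.2cm}
\noindent
We end by showing that neither the homotopy nor the use of non-analytic structures can be avoided. The next statement also follows from \cite[Proposition 5.2]{ADL}.

\begin{prop}\label{limit}
A compact 4-manifold of class $\AH$ with $c_1^2\neq0$ is \ka on a non-empty open set.
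\end{prop}

\begin{proof}
Under $(G_1)$, the curvature of $\Lambda^+M$, seen as a $\Lambda^+M$-valued 2-form, is a non-zero constant multiple of $\rho^*\otimes\omega$. Write $\nabla\omega=a\otimes\phi+b\otimes J\phi$. The $\phi$ and $J\phi$ components of the differential Bianchi identity give $\rho^*\wedge a=\rho^*\wedge b=0$. So $\nabla\omega=0$ wherever $\rho^*\wedge\rho^*\neq0$. This set is non-empty, because equality holds in (\ref{ineq}).
\end{proof}

\begin{remark}
Suppose that $c_1^2\neq0$. If the Nijenhuis tensor of $J_0$ is non-zero on a dense set, then by Proposition \ref{limit} no $J_0$-compatible metric is of class $\AH$. So ``homotopic to $J_0$'' cannot be replaced by ``equal to $J_0$'' in Theorem \ref{main}. Likewise, a real-analytic structure of class $\AH$ on a compact connected 4-manifold with $c_1^2\neq0$ is K\"ahler. Hence $\CP^2\#\CP^2\#\CP^2$ has smooth structures of class $\AH$ but no real-analytic ones.
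\end{remark}

\begin{remark}
By Goldberg's result, the fundamental forms of our non-\ka examples are not closed. The examples therefore do not answer the question of Blair and Ianus \cite{BI} on compact almost \ka 4-manifolds with $J$-invariant Ricci tensor.
\end{remark}

\end{document}
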